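\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand\eps{\varepsilon}
\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\calo{\mathcal O}
\newcommand\frakm{\mathfrak m}

\begin{document}

\title{Unexpected hypersurfaces of complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   We determine all irreducible complex reflection groups whose roots admit an
   unexpected hypersurface. In rank at least three this happens for every group
   except $A_n$, $D_n$ with $n\geq 5$, and eight further groups. For the groups
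   $G(r,p,n)$ with $n\geq 4$ we find all degrees and multiplicities that occur,
   by means of a criterion valid for every finite set on the edges of a simplex.
   We then show that in $\P^3$, unlike in the plane, the existence of an
   unexpected surface of degree $d$ and multiplicity $d-1$ is not determined by
   the lattice of the dual arrangement even when this arrangement is free. The
   same example disproves a conjecture of Bauer, Malara, Szemberg and Szpond.
\end{abstract}

\section{Introduction}

Let $Z\subset\P^{n-1}(\C)$ be a finite set with ideal $I_Z\subset S=\C[x_1,\dots,x_n]$, let $P=(p_1:\dots:p_n)$ be a general point, and let $1\leq m\leq d$. Write
$$V_Z(d,m)=[I_Z\cap I_P^m]_d$$
for the space of forms of degree $d$ which vanish on $Z$ and have multiplicity at least $m$ at $P$. Its dimension exceeds the count of conditions by the \emph{defect}
$$\delta_Z(d,m)=\dim V_Z(d,m)-\dim[I_Z]_d+\binom{m+n-2}{n-1}\geq 0\,.$$
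The set $Z$ admits an \emph{unexpected hypersurface} of type $(d,m)$ if $V_Z(d,m)\neq0$ and $\delta_Z(d,m)>0$. For $m=d$ we speak of an \emph{unexpected cone}. All cones below have vertex $P$, unless another vertex is named.

The notion is due to Cook, Harbourne, Migliore and Nagel \cite{CHMN}. They showed that plane curves of type $(d,d-1)$ are governed by the Jacobian syzygies of the line arrangement dual to $Z$. The basic example, a quartic found in \cite{DIV}, passes through the roots of $B_3$. Bauer, Malara, Szemberg and Szpond \cite{BMSS} gave the first example in $\P^3$ and conjectured that Jacobian syzygies produce unexpected surfaces as well. Harbourne, Migliore, Nagel and Teitler \cite{HMNT} then searched real root systems of small rank by computer, in small degrees. They found unexpected hypersurfaces for several $B_n$ and for $D_4$, $F_4$, $H_3$, $H_4$, $E_7$, $E_8$. The configurations of $60$ and $40$ points studied in \cite{PSS} and \cite{CFFHMSS} come from reflection groups too.

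For a finite complex reflection group $W\subset{\rm GL}_n(\C)$ let $Z_W\subset\P^{n-1}$ be the set of its root lines. The examples raise the following question.

\begin{problem}\label{prob}
   For which groups $W$ does $Z_W$ admit an unexpected hypersurface?
\end{problem}

Our main result answers it for all irreducible groups of rank at least three, with no bound on the rank, the degree or the multiplicity. We use the notation of Shephard and Todd, and refer to \cite{LT} for their classification and for the roots.

\begin{theorem}\label{thm:main}
   Let $W$ be an irreducible complex reflection group of rank $n\geq3$. Then $Z_W$ admits an unexpected hypersurface if and only if $W$ is none of the groups
   $$A_n,\qquad D_n\ (n\geq5),$$
   $$G(3,3,3),\ G(4,4,3),\ G(3,3,4),\ G(4,4,4),\ G(3,1,4),\ G(3,3,5),\ G_{33},\ E_6.$$
\end{theorem}

Theorem \ref{thm:main} is the combination of Proposition \ref{prop:plane}, Theorem \ref{thm:monomial} and Theorem \ref{thm:exceptional}. The case of rank three follows quickly from \cite{CHMN}. In higher rank the main tool is Theorem \ref{thm:edges}, which computes the defects of an arbitrary finite set on the edges of a simplex. It yields all types of unexpected hypersurfaces for the groups $G(r,p,n)$, $n\geq4$. It shows, for instance, that the cubic cone of $D_4$ is the first member of a series attached to the groups $G(r,r,r+2)$ with $r$ even. Existence for $F_4$, $H_4$ and $E_7$ is quoted from \cite{HMNT}; the other cases need no computer.

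We do not obtain a criterion for arbitrary finite sets in higher dimension. For the exceptional groups and in rank three we decide existence without listing all types. Theorem \ref{thm:syz} shows that the planar criterion does not carry over to $\P^3$, and that the conjecture of \cite{BMSS} is false.

We shall use the following standard facts, in which $h_Z$ is the Hilbert function of $Z$.

\begin{remark}\label{rem:basic}
   (1) The defect is the codimension of the image of $[I_Z]_d$ in $\calo_P/\frakm_P^m$. Hence it is non-decreasing in $m$, and no type $(d,1)$ is unexpected.

   (2) The defect equals $h_Z(d)$ minus the number of conditions which $Z$ imposes on $[I_P^m]_d$. For $m=d$ this number is the Hilbert function of the projection of $Z$ from $P$, which increases strictly until it reaches $|Z|$. So if $Z$ imposes at least $|Z|-1$ conditions on cones of degree $d$, then nothing is unexpected in degrees above $d$.

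   (3) Let $T=\C[y_1,\dots,y_n]$ and $\ell=\sum p_iy_i$. Pair $S_d$ with $T_d$ by $\langle F,(z\cdot y)^d\rangle=F(z)$. The orthogonal of $[I_Z]_d$ is the span $U_d$ of the powers $(z\cdot y)^d$, $z\in Z$. The orthogonal of $[I_P^m]_d$ is $\ell^{d-m+1}T_{m-1}$, see \cite{EI}. Therefore
   \begin{equation}\label{eq:apolar}
      \delta_Z(d,m)=\dim\big(U_d\cap(\ell^{d-m+1})\big)\,.
   \end{equation}
\end{remark}

\section{Plane curves through the roots of a group of rank three}

Let $Z\subset\P^2$ be dual to a free arrangement with exponents $(1,a,b)$, $a\leq b$, so that $|Z|=a+b+1$. It is shown in \cite{CHMN} that
\begin{equation}\label{eq:chmn}
   \dim V_Z(d,d-1)=\max\{0,d-a\}+\max\{0,d-b\}\,,
\end{equation}
and that some type $(d,d-1)$ is unexpected if and only if $b-a\geq2$ and no $a+2$ points of $Z$ are collinear. Reflection arrangements are free, and their exponents and lattices are tabulated in \cite{OT}.

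\begin{proposition}\label{prop:plane}
   Theorem \ref{thm:main} holds for $n=3$.
\end{proposition}

\begin{proof}
   For $G(r,p,3)$ with $p<r$ we have $(a,b)=(r+1,2r+1)$, and at most $r+2$ points are collinear. For $G(r,r,3)$ with $r\geq5$ we have $(a,b)=(r+1,2r-2)$, and at most $r$ points are collinear. For $G_{23},\dots,G_{27}$ the pairs are $(5,9)$, $(9,11)$, $(4,7)$, $(7,13)$, $(19,25)$, and at most five points are collinear. All these sets admit unexpected curves.

   There remain $A_3$, $G(3,3,3)$ and $G(4,4,3)$, with pairs $(2,3)$, $(4,4)$ and $(5,6)$. A cone through $Z$ has degree at least $|Z|$, so it is not unexpected. If $d\geq b$, then $Z$ imposes $a+b+1$ conditions on $[I_P^{d-1}]_d$ by \eqref{eq:chmn}, so $\delta_Z(d,m)=0$ for all $m<d$. If $d<b$, then $V_Z(d,d-1)=0$. Only the types $(4,2)$, $(5,2)$, $(5,3)$ for $G(4,4,3)$ are left. Their defects vanish because $x_1x_2x_3S_{d-3}\subset I_Z$ maps onto $\calo_P/\frakm_P^{d-2}$.
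\end{proof}

\section{Hypersurfaces with base points on the edges of a simplex}

Let now $n\geq4$. Let $e_1,\dots,e_n$ be the coordinate vectors and let $X$ be the union of the lines joining them, which we call \emph{edges}. The ideal $I_X$ is spanned by the monomials involving at least three variables. Its orthogonal in $T_d$ is the span $M_d$ of the monomials involving at most two.

\begin{lemma}\label{lem:key}
   Let $d\geq3$.
   \begin{itemize}
   \item[\rm(a)] $M_d\cap(\ell^2)=0$.
   \item[\rm(b)] For $n\geq5$ the forms $\ell y_i^{d-1}$ are a basis of $M_d\cap(\ell)$.
   \item[\rm(c)] For $n=4$ and $d\geq4$ a basis of $M_d\cap(\ell)$ consists of the four forms $\ell y_i^{d-1}$ and the three forms
   $$(p_iy_i+p_jy_j)^d-(-p_ky_k-p_ly_l)^d\,,$$
   one for each pair $ij$, $kl$ of opposite edges.
   \end{itemize}
\end{lemma}

\begin{proof}
   After rescaling, $\ell=y_1+\dots+y_n$. The listed forms lie in $M_d\cap(\ell)$, and comparing monomials shows that they are independent. Let $G\in M_d\cap(\ell)$. The operators $\Delta_{ij}=\partial_i-\partial_j$ preserve the ideal $(\ell)$, and this ideal contains no non-zero polynomial in fewer than $n$ of the variables. Moreover $\partial_i\partial_j\partial_kG=0$ for distinct $i,j,k$, so $\partial_i\partial_jG$ depends only on $y_i$ and $y_j$.

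   Note first that
   \begin{equation}\label{eq:zero}
      \partial_i^2\partial_jG=0\ \mbox{ for all }i\neq j\quad\Longrightarrow\quad G=0\,.
   \end{equation}
   Indeed, such a $G$ is a combination of the $y_i^d$. Then $\Delta_{12}\Delta_{13}G=\partial_1^2G\in(\ell)$ shows that $y_1^d$ does not occur, and likewise for the other powers.

   (a) If $G\in(\ell^2)$, then $\partial_1\partial_2^2G=\Delta_{23}\Delta_{24}\partial_1G$ lies in $(\ell)$, hence vanishes. By symmetry \eqref{eq:zero} applies.

   (b) The polynomial $\Delta_{13}\Delta_{14}\Delta_{25}G=\partial_1^2\partial_2G-\partial_1^2\partial_5G$ lies in $(\ell)$, hence vanishes. By symmetry $\partial_i^2\partial_jG$ is independent of $j\neq i$, so it is a multiple of $y_i^{d-3}$. After subtracting a combination of the $\ell y_i^{d-1}$ from $G$ we can apply \eqref{eq:zero}.

   (c) We have
   $$\Delta_{13}\Delta_{14}\Delta_{23}\Delta_{24}G=\partial_1^2\partial_2^2G+\partial_3^2\partial_4^2G\in(\ell)\,.$$
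   Putting $y_3=-y_1-y_2$ and $y_4=0$ we see that $\partial_1^2\partial_2^2G$ is a multiple of $(y_1+y_2)^{d-4}$. Subtracting a multiple of $(y_1+y_2)^d-(-y_3-y_4)^d$ from $G$ makes the first summand zero, and then the second is zero too. We do the same for the other pairs of edges and obtain $G=\sum a_iy_i^d+\sum_{i\neq j}a_{ij}y_i^{d-1}y_j$. Now
   $$\Delta_{13}\Delta_{14}\Delta_{23}G=(d-1)(d-2)\big((a_{12}-a_{13})y_1^{d-3}+(a_{31}-a_{34})y_3^{d-3}\big)$$
   must vanish. By symmetry $a_{ij}$ is independent of $j$, and we finish as in (b).
\end{proof}

Put $\partial_P=\sum p_i\,\partial/\partial x_i$. For $n\geq5$ we define $\rho:S_d\to\C^n$ by
$$\rho(F)=\big(\partial_PF(e_1),\dots,\partial_PF(e_n)\big)\,.$$
For $n=4$ we define $\rho:S_d\to\C^7$ by appending the three numbers
$$F(p_ie_i+p_je_j)-F(-p_ke_k-p_le_l)\,.$$
These compare the values of $F$ at the two points where a line through $P$ meets a pair of opposite edges. The map $\rho$ vanishes on $I_X$ and on all cones. For a finite set $Z\subset X$ let $\rho_{Z,d}$ be the induced map on $[I_Z/I_X]_d$. Finally put
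$$d_4=6,\qquad d_5=4,\qquad d_n=3\ \mbox{ for }n\geq6\,.$$

\begin{theorem}\label{thm:edges}
   Let $Z\subset X$ be finite and let $d\geq3$.
   \begin{itemize}
   \item[\rm(a)] $\delta_Z(d,m)=0$ for $m<d$.
   \item[\rm(b)] If $(n,d)\neq(4,3)$, then $\delta_Z(d,d)=\dim\operatorname{coker}\rho_{Z,d}$.
   \item[\rm(c)] If $d\geq d_n$, then $V_Z(d,d)\neq0$. If $d<d_n$ and $\rho_{Z,d}$ is injective, then $V_Z(d,d)=0$.
   \end{itemize}
\end{theorem}

\begin{proof}
   Since $U_d\subset M_d$, part (a) follows from \eqref{eq:apolar} and Lemma \ref{lem:key}(a).

   We have $d\,\langle F,\ell y_i^{d-1}\rangle=\partial_PF(e_i)$. So, up to constants, the components of $\rho$ are the pairings with the basis in Lemma \ref{lem:key}. A combination of this basis lies in $U_d$ exactly when it annihilates $[I_Z]_d$. This proves (b).

   If $\rho_{Z,d}$ is injective, then every cone through $Z$ contains $X$. For (c) it remains to see that $d_n$ is the least degree of a cone containing $X$. For $n=4$ the projection of $X$ consists of six lines in a plane. For $n\geq5$ and $d\geq3$, Lemma \ref{lem:key}(b) shows that these cones form a space of dimension
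   $$\binom{d+n-2}{d}-(\dim M_d-n)=\binom{d+n-2}{d}-(d-1)\binom n2\,.$$
   This is $n(n-1)(n-5)/6$ for $d=3$, and it is $5$ for $(n,d)=(5,4)$.
\end{proof}

If $Z$ contains all the $e_i$, the defect can be read off from a graph. Call an edge \emph{critical} if it carries exactly $d$ points of $Z$, and \emph{poor} if it carries fewer. Give a critical edge $ij$ the \emph{gain} $g_{ij}=(-1)^{d-1}\prod t$, where the product runs over the points $e_i+te_j$ of $Z$ with $t\neq0$. Consider the graph on $\{1,\dots,n\}$ formed by the critical edges. A connected component, possibly a single vertex, is \emph{balanced} if the gains multiply to $1$ along each of its cycles.

\begin{corollary}\label{cor:gain}
   Let $n\geq5$, $d\geq3$, and let $Z\subset X$ be a finite set containing $e_1,\dots,e_n$. Then $\delta_Z(d,d)$ is the number of balanced components which meet no poor edge.
\end{corollary}

\begin{proof}
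   Let $f_{ij}=\prod(x_j-tx_i)$, with $t$ as above. The space $[I_Z/I_X]_d$ is spanned by the multiples of the forms $x_ix_jf_{ij}$ in $\C[x_i,x_j]_d$. Write a functional on $\C^n$ as $(p_1\gamma_1,\dots,p_n\gamma_n)$. It annihilates the image of $\rho_{Z,d}$ if and only if $\gamma_j=g_{ij}\gamma_i$ for each critical edge and $\gamma_i=\gamma_j=0$ for each poor edge.
\end{proof}

\section{Cones through the roots of the monomial groups}

Let $Z^0(r,n)$ be the set of points $e_i-\zeta e_j$ with $i<j$ and $\zeta^r=1$. Let $Z^+(r,n)$ be its union with the coordinate points. For $r\geq2$ the first set belongs to $G(r,r,n)$ and the second to every $G(r,p,n)$ with $p<r$. In particular $r=2$ gives $D_n$ and $B_n$. The set $Z^+(1,n)$ belongs to $A_n$. For $r\leq2$ and small $n$ and $d$, the next statement was found by computation in \cite{HMNT}.

\begin{theorem}\label{thm:monomial}
   Let $n\geq4$. Every unexpected hypersurface of $Z^+(r,n)$, $r\geq1$, or of $Z^0(r,n)$, $r\geq2$, is a cone. The degrees $d$ which occur are exactly the following.
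   \begin{itemize}
   \item[\rm(a)] For $Z^+(r,n)$: all $d$ with $d_n\leq d\leq r+1$; and $d=r+2$ if $r$ is even, or if $n=4$ and $r\geq5$.
   \item[\rm(b)] For $Z^0(r,n)$: all $d$ with $d_n\leq d\leq r$; further $d=r+1$ if $r$ is even and $n=r+2$, or if $n=4$ and $r\geq5$; and $d=4$ if $(r,n)=(2,4)$.
   \end{itemize}
\end{theorem}

\begin{proof}
   None of these sets lies on a quadric, so by Theorem \ref{thm:edges}(a) only cones of degree $d\geq3$ matter. Write $\delta(d)=\delta_Z(d,d)$, $\eps=(-1)^r$, $q_i=p_i^r$, and
   $$f_{ij}=x_i^r-\eps x_j^r\,,\qquad F_i=x_i\Big(x_i^r-\eps\sum_{j\neq i}x_j^r\Big)\,.$$
   For $n=4$ we write a combination of the components of $\rho$ as
   \begin{equation}\label{eq:functional}
      F\mapsto\sum_ip_i\gamma_i\,\partial_PF(e_i)+\sum_{i<j}b_{ij}F(p_ie_i+p_je_j)\,,
   \end{equation}
   where $b_{ji}=b_{ij}$, and $b_{kl}=-(-1)^db_{ij}$ for opposite edges.

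   \medskip
   (a) For $d\leq r+1$ we have $[I_Z/I_X]_d=0$. By Theorem \ref{thm:edges} such a degree is unexpected exactly when $d\geq d_n$. We also see that $h_Z(r+1)=|Z|$.

   Let $n\geq5$. For $d=r+2$ all edges are critical with gain $\eps$, and for larger $d$ all are poor. Corollary \ref{cor:gain} gives $\delta(r+2)=1$ for even $r$, and no other defect in degrees $d\geq r+2$. For even $r$ we have $r+2\geq d_n$, so this case is complete.

   Let $n=4$ and $d=r+2$. The six forms $x_ix_jf_{ij}$ are a basis of $[I_Z/I_X]_d$. They are annihilated by \eqref{eq:functional} if and only if
   \begin{equation}\label{eq:six}
      \gamma_i-\eps\gamma_j+b_{ij}(q_i-\eps q_j)=0\qquad(i\neq j)\,.
   \end{equation}
   This determines the $b_{ij}$, and what remains are the conditions $b_{kl}=-\eps b_{ij}$.

   For odd $r$ they say that $(\gamma_i+\gamma_j)/(q_i+q_j)$ has equal values on opposite edges. The common value is $\sum\gamma_i/\sum q_i$, so the solutions are the multiples $\gamma$ of $q$. Thus the cokernel has dimension one and $\rho_{Z,d}$ is injective. For $r=1$ there is no cubic cone, so the ten points impose ten conditions on cubic cones. For $r\geq3$ we have $\delta(r+2)=1$, and a cone exists exactly when $r\geq5$. Remark \ref{rem:basic}(2) excludes higher degrees.

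   For even $r$ write $\gamma_i=c_0+c_1q_i+c_2q_i^2+c_3q_i^3$. The conditions become
   $$2c_1+c_2\sum q_s+c_3\Big(\sum q_s^2+q_iq_j+q_kq_l\Big)=0$$
   for the three pairs of opposite edges. They force $c_3=0$ and leave one equation, so $\delta(r+2)=2$. A cone exists: for $r\geq4$ we have $d\geq6$, and for $r=2$ the $16$ points impose $14$ conditions on a space of dimension $15$. In degree $r+3$ the forms $x_i^2x_jf_{ij}$ give $\gamma_i/p_i=b_{ij}(q_j-q_i)$. Hence $\gamma_i/p_i=-\gamma_j/p_j$ for all $i\neq j$, and all unknowns vanish. So nothing is unexpected in degrees $d\geq r+3$.

   \medskip
   (b) A form lies in $I_Z$ if and only if its restriction to each edge $ij$ is divisible by $f_{ij}$. Hence, for $d\leq r$, the space $[I_Z/I_X]_d$ is zero unless $d=r$ is odd, in which case it is spanned by $\sum x_i^r$. In all these cases $\rho_{Z,d}$ is injective and not surjective. So $d$ is unexpected exactly when $d\geq d_n$.

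   For $d=r+1$ a basis is $F_1,\dots,F_n$, and therefore $h_Z(r+1)=|Z|$. We have $\partial_PF_i(e_i)=(r+1)p_i$, and $\partial_PF_i(e_j)=-\eps p_i$ for $j\neq i$. After division of its rows by the $p_i$, this matrix has the eigenvalue $r+1+\eps$ with multiplicity $n-1$ and the simple eigenvalue $r+1+\eps-\eps n$. It is singular exactly when $r$ is even and $n=r+2$. This settles $n\geq5$. For $n=4$ and $r\geq3$ the map $\rho_{Z,d}$ is injective and $\delta(d)=3$, so $d$ is unexpected exactly when $r\geq5$. For $(r,n)=(2,4)$ the cubic cone
   $$\sum_i\prod_{j\neq i}(x_ip_j-x_jp_i)=0$$
   contains $Z$. It is unexpected, since $h_Z(3)=12>10$.

   For $d=r+2$ a basis consists of the $x_iF_i$ and the $x_ix_jf_{ij}$. If $n\geq5$, the vectors $\rho(x_iF_i)$ span $\C^n$, so $\delta(d)=0$. If $n=4$, then \eqref{eq:functional} annihilates $x_iF_i$ if and only if $d\gamma_i+\sum_{j\neq i}b_{ij}(q_i-\eps q_j)=0$. In the presence of \eqref{eq:six} this reads
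   $$(d-3-\eps)\gamma_i+\eps\sum_j\gamma_j=0\,.$$
   For $r\geq3$ it forces the $\gamma_i$ to be equal. They then vanish, by the same equation if $r$ is even, and because $\gamma$ is a multiple of $q$ if $r$ is odd. So $\delta(d)=0$. For $r=2$ we get the single condition $\sum\gamma_j=0$ on the two-dimensional solution space of \eqref{eq:six}, which contains $\gamma=(1,1,1,1)$. So $\delta(4)=1$, and quartic cones exist because $|Z|<15$. Remark \ref{rem:basic}(2) again excludes higher degrees.
\end{proof}

The lists in Theorem \ref{thm:monomial} are empty precisely for $A_n$, for $D_n$ with $n\geq5$, and for $G(3,1,4)$, $G(3,3,4)$, $G(4,4,4)$ and $G(3,3,5)$.

\section{Geometry of the exceptional configurations}

Let $W\subset{\rm U}(n)$ be an irreducible reflection group. Its invariant polynomial vector fields form a free module over the invariants. The degrees $1=b_1<b_2\leq\dots\leq b_n$ of a homogeneous basis are the exponents of the reflection arrangement \cite[Chapter 6]{OT}. Thus $b_2$ is the least degree of a Jacobian syzygy. The next lemma obtains a defect from the \emph{absence} of syzygies. It adapts the averaging argument by which orbits are shown to be spherical designs, cf.\ \cite{GS}.

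\begin{lemma}\label{lem:gap}
   Let $R$ be a finite $W$-invariant set of roots of equal length. Suppose that $2\leq d<b_2$ and that $G=\sum_{\alpha\in R}(\alpha\cdot y)^{d-1}$ is not zero. Then $\ell G\in U_d$ for $Z=Z_W$. In particular $\delta_Z(d,d)>0$.
\end{lemma}

\begin{proof}
   The vector field $\theta(y)=\sum_{\alpha\in R}(\alpha\cdot y)^d\,\bar\alpha$ is invariant under the conjugate group, which has the same exponents. As $d<b_2$, we have $\theta(y)=G'(y)\,y$ for a form $G'$. Taking divergences gives $d\,|\alpha|^2G=(n+d-1)G'$. Finally $\ell G'=\sum(p\cdot\bar\alpha)(\alpha\cdot y)^d$ lies in $U_d$.
\end{proof}

\begin{theorem}\label{thm:exceptional}
   The roots of $F_4$, $G_{29}$, $H_4$, $G_{31}$, $G_{32}$, $G_{34}$, $E_7$, $E_8$ admit unexpected cones of degrees $4,6,6,6,5,7,4,5$ respectively. The roots of $E_6$ and of $G_{33}$ admit no unexpected hypersurface.
\end{theorem}

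\begin{proof}
   The statements for $F_4$, $H_4$ and $E_7$ are in \cite[Section 3]{HMNT}. Those for $E_8$, $G_{31}$ and $G_{32}$ are known too \cite{HMNT,PSS,CFFHMSS}, and we include short proofs.

   \medskip\noindent\emph{The groups $E_8$ and $G_{34}$.}
   For $E_8$ we have $b_2=7$, and Lemma \ref{lem:gap} applies with $d=5$ because the roots are real. For $G_{34}$ we have $b_2=13$. Let $\omega$ be a primitive cube root of unity. We take for $R$ the $756$ vectors
   $$\pm\omega^a(e_i-\omega^be_j)\qquad\mbox{and}\qquad\pm\tfrac1{\sqrt{-3}}(\omega^{a_1},\dots,\omega^{a_6}),\quad\textstyle\sum a_i\equiv0\bmod3\,.$$
   For $d=7$ we get $G(e_1)=6\,(15-81/27)\neq0$. Cones exist in both cases, since the spaces of cones have dimensions $462>120$ and $330>126$.

   \medskip\noindent\emph{The groups $G_{29}$, $G_{31}$ and $G_{32}$.}
   Let $\pi_{ij}=x_ip_j-x_jp_i$, and let $(s_k,t_k)$, $k=1,2,3$, be the pairs $(\pi_{23},\pi_{14})$, $(\pi_{31},\pi_{24})$, $(\pi_{12},\pi_{34})$. The products $u_k=s_kt_k$ satisfy $u_1+u_2+u_3=0$. With indices modulo $3$, consider the cones
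   $$C_6=\sum_k\big((s_k+t_k)^6-(s_k-t_k)^6\big)=4\sum_ku_k(3s_k^4+10u_k^2+3t_k^4)\,,$$
   $$C_5=\sum_k(s_k^3+t_k^3)(u_{k+1}-u_{k+2})\,.$$
   Neither vanishes on the line with Pl\"ucker pairs $(0,0)$, $(1,4)$, $(2,-2)$, so both are non-zero for general $P$.

   The configuration of $G_{31}$ consists of $Z^+(4,4)$ and the $32$ points whose coordinates are fourth roots of unity with product $\pm1$. That of $G_{29}$ consists of $Z^0(4,4)$ and the $16$ of these points with product $1$. The second expression for $C_6$ shows that it vanishes on $Z^+(4,4)$. It also shows that $C_6$ is preserved up to sign when $x$ and $p$ are multiplied coordinatewise by one of the $32$ points. At $x=(1,1,1,1)$ the six terms of the first expression cancel in pairs. So both configurations lie on $C_6$ and impose at most $27$ conditions on sextic cones. On the other hand $h_Z(6)\geq24+4$. Indeed, $Z^0(4,4)$ imposes $24$ conditions on sextics, and the $16$ points impose at least four on $x_1x_2x_3x_4S_2$.

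   The configuration of $G_{32}$ consists of the coordinate points and the $36$ points whose cubed coordinates form one of the vectors
   $$(0,1,-1,1),\quad(-1,0,1,1),\quad(1,-1,0,1),\quad(1,1,1,0)\,.$$
   At a coordinate point all $u_k$ vanish. At one of the other points, with $x_i=0$, the three of the $s_k,t_k$ which involve the index $i$ have the same cube $\lambda\neq0$. So there
   $$C_5=\sum_k(\lambda+u_k^3/\lambda)(u_{k+1}-u_{k+2})=0\,,$$
   because $\sum u_k^3(u_{k+1}-u_{k+2})$ is divisible by $u_1+u_2+u_3$. Thus $Z$ imposes at most $20$ conditions on quintic cones. The forms in $x_2x_3x_4S_2$ vanish on $Z$ except at the nine points belonging to the first vector, and these lie on no conic. The same holds for the other three vectors, so $h_Z(5)\geq24$.

   \medskip\noindent\emph{The group $E_6$.}
   Here $Z$ consists of $Z^0(2,5)$ in the hyperplane $x_6=0$ and the $16$ points $(s,\sqrt3)$, where $s$ runs through the group of sign vectors in $\{\pm1\}^5$ with product $1$. A cubic cone with vertex $e_6$ through $Z^0(2,5)$ is a combination of the ten $x_ix_jx_k$ and the five $F_i$. On the $16$ points these forms restrict to $s_is_js_k$ and $-3s_i$, which are multiples of $15$ distinct characters. So $Z$ lies on no cubic cone with vertex $e_6$, and by semicontinuity on none with vertex $P$. In particular it lies on no quadric cone.

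   The $36$ points thus impose $35$ conditions on cubic cones, which excludes all degrees $d\geq4$. It also gives $\delta_Z(3,3)\leq1$. As $b_2=4$, Lemma \ref{lem:gap} shows that $U_3\cap(\ell)$ is spanned by $\ell\sum y_i^2$. This form is not divisible by $\ell^2$, so $\delta_Z(3,2)=0$.

   \medskip\noindent\emph{The group $G_{33}$.}
   Here $Z$ is the set of $45$ nodes of the Burkhardt quartic
   $$B=x_0^4-x_0(x_1^3+x_2^3+x_3^3+x_4^3)+3x_1x_2x_3x_4\,,$$
   see \cite[Chapter 5]{Hunt}. It consists of $Y=Z^0(3,4)$ in the hyperplane $x_0=0$ and the $27$ points $(1,\zeta)$, where $\zeta$ runs through the group $\Gamma$ of quadruples of cube roots of unity with product $1$. For any fixed $d$, each character of $\Gamma$ is given by a unique monomial in $x_1,\dots,x_4$ with exponents at most $2$ and degree congruent to $d$ modulo $3$. Put $c=x_1^3+\dots+x_4^3$, and let $I_Y\subset\C[x_1,\dots,x_4]$ be the ideal of $Y$.

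   The cubics through $Y$ are spanned by $c$, the four $x_ix_jx_k$ and the $15$ monomials divisible by $x_0$. On $\Gamma$ they span the $15$ characters $1,\zeta_i,\zeta_i^2,\zeta_i\zeta_j$. So $[I_Z]_3$ has dimension five and is spanned by the partials of $B$. The Hessian of $B$ does not vanish at $(0,1,1,1,1)$. Hence $[I_Z]_3\to\calo_P/\frakm_P^2$ is bijective. It follows that $V_Z(d,m)=0$ for $2\leq m\leq d\leq3$. It also follows that $S_1[I_Z]_3$ maps onto $\calo_P/\frakm_P^3$, so $\delta_Z(4,m)=0$ for $m\leq3$.

   A basis of $[I_Y]_4$ is formed by the four $x_ic$ and the $13$ monomials involving at least three variables. They restrict to non-zero multiples of distinct characters of $\Gamma$. So there is no quartic cone with vertex $(1,0,0,0,0)$ through $Z$, and $V_Z(4,4)=0$.

   It remains to show that $Z$ imposes $45$ conditions on quintic cones. Suppose it does not. Then the same holds for each vertex $(1,-tv)$, where $v=(1,1,0,0)$ and $t\in\C$. Let $E$ denote the average over $\zeta\in\Gamma$. As $Y$ imposes independent conditions on quintics, there is a function $\varphi=\varphi_0+t\varphi_1+\dots$ on $\Gamma$, polynomial in $t$ and with $\varphi_0\neq0$, such that
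   \begin{equation}\label{eq:burk}
      E\big(\varphi(\zeta)F(\zeta+tv)\big)=0\qquad\mbox{for all }F\in[I_Y]_5\,.
   \end{equation}
   The quintic monomials with exponents at most $2$ and the forms $x_ix_jc$, $i\leq j$, lie in $I_Y$ and give all non-trivial characters. So $\varphi_0$ is constant, say $\varphi_0=1$. For $F=x_1x_2x_3x_4\cdot x_i$, the coefficient of $t$ in \eqref{eq:burk} gives $E(\varphi_1\zeta_i)=-2v_i$. Now take $F=x_1x_2(x_1^3+x_2^3-2x_3^3)$, which vanishes on both $Y$ and $\Gamma$. The coefficient of $t^2$ in \eqref{eq:burk} is
   $$E(\varphi_1\partial_vF)+\tfrac12E(\partial_v^2F)=3E\big(\varphi_1(\zeta_1+\zeta_2)\big)+6=-6\,.$$
   This contradiction completes the proof, and with it the proof of Theorem \ref{thm:main}.
\end{proof}

\section{General geometric considerations}

By \eqref{eq:chmn}, the dimensions of the spaces $V_Z(d,d-1)$ in the plane are determined by the lattice of the dual arrangement whenever this arrangement is free. Without freeness this fails, by recent examples of Anghel, Anghel and Stan \cite{AAS}. Trok \cite{Trok} extended the link with derivations to higher dimension, replacing $P$ by a general subspace of codimension two.

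For a general point of $\P^3$ the following construction is proposed in \cite[Section 5]{BMSS}. Let $f$ define the plane arrangement dual to $Z$, and let $h$ define a general plane $H$ of the dual space. Take two independent syzygies of least degree of $(f_{x_1},\dots,f_{x_4},h)$, and let $\sigma$ and $\sigma'$ be the rational maps given by their first four entries. Syzygies whose first four entries are divisible by $h$ define no map on $H$ and have to be disregarded. For $Q\in H$ let $\Phi(Q)$ be the plane through $Q$, $\sigma(Q)$ and $\sigma'(Q)$, viewed as a point of $\P^3$. The conjecture states that the image of $\Phi$ is an unexpected surface for $Z$ if $m_Z\leq u_Z$. Here $m_Z$ is the least $j$ with $V_Z(j+1,j)\neq0$, and $u_Z$ is the least $j$ for which $Z+jP$ imposes independent conditions in degree $j+1$.

\begin{theorem}\label{thm:syz}
   There are finite sets $Z,Z'\subset\P^3$ with the following properties.
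   \begin{itemize}
   \item[\rm(a)] The dual arrangements are free, with the same exponents and isomorphic lattices, and $\dim[I_Z]_4=\dim[I_{Z'}]_4=10$.
   \item[\rm(b)] $Z$ admits an unexpected quartic with a general triple point, and $Z'$ does not.
   \item[\rm(c)] We have $m_Z<u_Z$, but the image of $\Phi$ lies in a plane which does not contain $Z$.
   \end{itemize}
\end{theorem}

\begin{proof}
   Let $Y$ be a set of ten points with no four coplanar, and let $\Pi$ be a general plane. Let $Y_1\subset\Pi$ consist of the traces of the $45$ lines spanned by $Y$ and of $15$ further general points. Let $\Lambda\subset\Pi$ be a general line, and let $Y_2\subset\Lambda$ be the set of traces of the lines spanned by $Y_1$. We define $Z$ as $Y\cup Y_1\cup Y_2$ for ten points $Y$ on a twisted cubic. We define $Z'$ in the same way for ten general points.

   In both sets, every line through two of the points meets $Y_1\cup Y_2$, and every such line in $\Pi$ meets $Y_2$. So the dual arrangements are supersolvable. They are therefore free with exponents $1$, $10$, $60$, $|Y_2|-1$, see \cite[Theorem 4.58]{OT}.

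   A general plane meets three lines in collinear points if and only if the lines are coplanar. Hence the collinear triples in $Y_1$ come precisely from the triangles in $Y$. As $\Lambda$ is general, the matroid of $Y_1\cup Y_2$ does not depend on $Y$. The rank of a subset containing a point $z\in Y$ exceeds by one the rank of the projection of its other points from $z$ to $\Pi$, and this projection lies in $Y_1\cup Y_2$. So the two lattices are isomorphic.

   The $15$ general points force every quartic through either set to contain $\Pi$. The residual cubics through $Y$ form a space of dimension $10$ in both cases. This proves (a). A triple point imposes ten conditions, so a quartic as in (b) exists if and only if $Y$ lies on a cubic cone with general vertex. Ten points on a twisted cubic do, and ten general points do not.

   We have $m_Z\leq3$ by (b), and $u_Z>3$ because $|Z|>35$. By freeness the Jacobian ring of $f$ has depth two, so $h$ is not a zero divisor on it. Hence the first four entries of any syzygy of $(f_{x_1},\dots,f_{x_4},h)$ are congruent modulo $h$ to a Jacobian syzygy. Since $|Y_2|\geq\binom{15}2$, there is up to a scalar a single Jacobian syzygy of least degree, and this degree is $10$. To describe it, let $g$ be the product of the ten linear forms dual to $Y$, and let $w$ be the point dual to $\Pi$. All other planes of the arrangement pass through $w$, so $g\,\partial_w$ is a logarithmic derivation. The syzygy differs from it by a multiple of the Euler derivation. Thus $\sigma(Q)$ lies on the line joining $Q$ and $w$. Whichever second syzygy is chosen, the plane $\Phi(Q)$ contains $w$ wherever it is defined. This means that $\Phi(Q)\in\Pi$.
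\end{proof}

\begin{remark}
   The quartic in Theorem \ref{thm:syz} is reducible. We do not know whether there is such a pair of free arrangements for which the unexpected surface is irreducible.
\end{remark}

\end{document}
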